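\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sing}{S_{\mathrm{sing}}}
\newcommand{\reg}{S_{\mathrm{reg}}}

\begin{document}

\title[PMT for Conformally Creased Initial Data]{The Positive Mass Theorem for Conformally Creased Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

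\begin{abstract}
We prove the spacetime positive mass inequality for initial data whose metric jumps across a hypersurface by an arbitrary conformal factor, under a pointwise inequality between the Bartnik data of the two sides. The result holds in every dimension $n\geq3$ without a spin assumption, and extends the theorem of Kazaras-Khuri-Lin, in which the induced metrics agree. We also characterize the case of zero energy, and show that conformality cannot be replaced by an inequality between the induced metrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g,k)$, $n\geq 3$, be an \emph{initial data set}, that is, a Riemannian manifold with a symmetric $2$-tensor. Its energy and momentum densities are
\begin{equation}
\mu=\tfrac12\left(R_g+(\Tr k)^2-|k|^2\right),\qquad J=\dv k-d\Tr k,
\end{equation}
and the \emph{dominant energy condition} (DEC) is the inequality $\mu\geq|J|$. We call the data \emph{asymptotically flat} if $\mu$ and $J$ are integrable, and the complement of a compact set is a finite nonempty union of ends, each with coordinates in the exterior of a Euclidean ball such that
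\begin{equation}
g-\delta=O_2(|x|^{-q}),\qquad k=O_1(|x|^{-q-1}),\qquad q>\tfrac{n-2}{2}.
\end{equation}
Here $O_l(|x|^{-a})$ means that the derivatives of order $j\leq l$ are $O(|x|^{-a-j})$. Each end has an ADM energy $E$ and momentum $P$, recalled in \eqref{eq:ADM}. The positive mass theorem (PMT) states that the DEC implies $E\geq|P|$. For smooth data it is due to Schoen-Yau \cite{SY}, Eichmair \cite{EichmairJang} and Eichmair-Huang-Lee-Schoen \cite{EHLS} when $n\leq7$, and to Witten \cite{Witten} for spin manifolds. The restriction on the dimension was recently removed by Brendle-Wang \cite{BW,BW2} and Hirsch-Khuri-Lesourd-Zhang \cite{HKLZ}, following work of Bi-Hao-He-Shi-Zhu \cite{BHHSZ}.

We consider data that are singular along a hypersurface. When $k=0$, Shi-Tam \cite{ShiTam} and Miao \cite{Miao} proved the PMT under a comparison of the two mean curvatures, and Tsang \cite{Tsang} obtained a spacetime version for $n=3$. Kazaras-Khuri-Lin \cite{KKL} introduced \emph{creases}, along which the Bartnik data are compared after a hyperbolic rotation, and proved the PMT for creased spin data. Their theorem, applied with several creases, underlies the lock principle \cite{FHH,AAQW}. Jang-Wood \cite{JW} removed the spin assumption when there is no rotation and the tangential traces of $k$ agree. In all of these results the two sides induce the same metric on the hypersurface. We will show that only the conformal classes need to agree.

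Let $M^n$ be a connected manifold without boundary, and let $\Sigma\subset M$ be a closed two-sided hypersurface, possibly disconnected. Cutting along $\Sigma$ gives a manifold $M'$ whose boundary consists of two copies $\Sigma_\pm$ of $\Sigma$. Given data $(g,k)$ on $M'$, smooth up to the boundary, let $\nu_-$ be the outward unit normal of $\Sigma_-$ and $\nu_+$ the inward unit normal of $\Sigma_+$. The \emph{Bartnik data} of the two sides are
\[
\gamma_\pm=g|_{T\Sigma_\pm},\qquad H_\pm=\dv_{\Sigma_\pm}\nu_\pm,\qquad T_\pm=\Tr_{\gamma_\pm}k,\qquad \beta_\pm=k(\nu_\pm,\cdot)|_{T\Sigma_\pm}.
\]
We write $B_f=\left(\begin{smallmatrix}\cosh f&\sinh f\\ \sinh f&\cosh f\end{smallmatrix}\right)$ for the rotation by a hyperbolic angle $f$.

\begin{definition}\label{def:crease}
The data $(M',g,k)$ are \emph{conformally DEC-creased} if there are functions $u,f\in C^\infty(\Sigma)$ with the following properties.
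\begin{enumerate}
\item[(i)] $\gamma_-=e^{2u}\gamma_+$.
\item[(ii)] The triple $V=(V_0,V_1,V')$ given by
\begin{equation}\label{eq:V}
\begin{pmatrix}V_0\\V_1\end{pmatrix}=e^uB_f\begin{pmatrix}H_-\\T_-\end{pmatrix}-\begin{pmatrix}H_+\\T_+\end{pmatrix},\qquad V'=\beta_+-\beta_--df,
\end{equation}
satisfies $[V]:=V_0-\big(V_1^2+|V'|_{\gamma_+}^2\big)^{1/2}\geq0$.
\end{enumerate}
\end{definition}

The DEC-creased data of \cite{KKL} are those with $u=0$ for which $M'$ consists of a compact piece $M_-$ and an asymptotically flat piece $M_+$. The function $u$ is not assumed to be small or to have a sign, and where $u\neq0$ the metric of $M$ is discontinuous. If $k=0$, $f=0$ and $H_\pm>0$, the definition says that the scale invariant metrics $H_\pm^2\gamma_\pm$ are conformal and that $H_-^2\gamma_-\geq H_+^2\gamma_+$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(M',g,k)$ be an asymptotically flat, conformally DEC-creased initial data set of dimension $n\geq3$ which satisfies the dominant energy condition. Then $E\geq|P|$ in every end.
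\end{theorem}

We have not found the case of nonconstant $u$ in the literature, even for $n=3$ and $k=0$. The closest earlier idea is that of Hijazi-Montiel \cite{HM}, who used the Dirac operator of the metric $H^2\gamma$ to prove inequalities of Shi-Tam type on spin manifolds.

One can remove the jump by rescaling one side by a factor $e^{2w}$, but this generally destroys the DEC. We record the rescaling in a $1$-form $\alpha=-dw$, and then smooth $g$, $k$ and $\alpha$ together. When $u$ is not locally constant the resulting $1$-form is not closed, so it defines a nontrivial Weyl structure and the usual smooth PMT does not apply. What is needed is a PMT for Weyl initial data, stated as Theorem \ref{thm:weyl} below. Vassal \cite{Vassal} proved a result of this kind for Riemannian spin manifolds.

Our proof follows the dimension reduction of \cite{EHLS}, using hypersurfaces on which
\[
H+\Tr_\gamma k+(n-1)\alpha(\nu)=0.
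\]
Their stability makes the conformal Laplacian positive, with a remainder term. The remainder allows us to blow up the singular set in the spirit of \cite{BHHSZ,BW}, and then to apply the weighted Riemannian PMT of \cite{BW}.

\vspace{8pt}
\noindent\textbf{The case of equality.} Zero energy rules out any jump other than a change of scale. No additional decay is required.

\begin{theorem}\label{thm:rigidity}
Let $(M',g,k)$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[(i)] If $E=|P|$ in some end, then there are a function $N>0$ and a vector field $X$ on $M'$ with $|X|=N$, $\nabla X=-Nk$ and $dN=-k(X,\cdot)$.
\item[(ii)] If $E=0$ in some end, then $u$ is locally constant, and becomes zero after the components of $M'$ are rescaled by suitable constants. The rescaled data are induced by a Lipschitz embedding of $M$ onto an entire graph in Minkowski space $\R^{1,n}$, which is smooth on $M'$.
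\end{enumerate}
\end{theorem}

The pair in (i) represents a parallel null vector. For smooth data with $E=|P|$ one can go further and embed the data in a pp-wave \cite{HH}. We do not prove this for creased data.

\vspace{8pt}
\noindent\textbf{Extensions and fill-ins.} Taking the exterior to be flat gives a conformal version of the fill-in rigidity of \cite{Miao,KKL}.

\begin{corollary}\label{cor:fillin}
Let $M_+\subset\R^{1,n}$ be a connected asymptotically flat spacelike hypersurface with compact boundary, which lies in a hyperplane outside a compact set. Let $M_-$ be a compact connected initial data set satisfying the DEC. If $M_-\sqcup M_+$ is conformally DEC-creased along $\partial M_-\cong\partial M_+$, then $u$ is constant and $M_-$ embeds in $\R^{1,n}$ with its given metric and second fundamental form.
\end{corollary}

\noindent\textbf{Creases that are not conformal.} Suppose that $k=0$, $\gamma_-\geq\gamma_+$ and $H_-\geq H_+>0$. If the two metrics are conformal, Theorem \ref{thm:main} gives $E\geq0$. Otherwise this can fail, and no excess of mean curvature proportional to the mismatch restores it.

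\begin{proposition}\label{prop:sharp}
For every $n\geq3$ and $K>0$ there are scalar-flat manifolds $M_-$ and $M_+$, the first compact and the second asymptotically flat with $E<0$, whose boundaries are identified so that
\[
\gamma_-\geq\gamma_+,\qquad H_+>0,\qquad H_-=\left(1+K|\gamma_--\gamma_+|_{\gamma_+}\right)H_+ .
\]
Moreover, $|\gamma_--\gamma_+|_{\gamma_+}$ can be made arbitrarily small.
\end{proposition}

\noindent\textbf{Organization.} Section \ref{sec:weyl} introduces Weyl initial data, and Section \ref{sec:deform} reduces the problem to smooth data with simple asymptotics. Marginal hypersurfaces are constructed in Section \ref{sec:marginal} and used in Section \ref{sec:proof} to prove the mass inequality. Section \ref{sec:rigidity} treats rigidity, and Section \ref{sec:sharp} proves Proposition \ref{prop:sharp}.

\section{Weyl Initial Data}\label{sec:weyl}

Throughout, $m=n-1$ and $\omega_m$ is the volume of the unit $m$-sphere. We identify vectors and $1$-forms using the metric. After decreasing $q$ we may assume $q<n-2$, and we fix
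\[
0<\varsigma<\min(1,2q+2-n).
\]
Note that $\varsigma<q$. Let $r$ be a smooth positive function equal to $|x|$ in the ends. The letters $c$ and $C$ denote positive constants.

\begin{definition}
A \emph{Weyl initial data set} consists of a metric $g$, a $1$-form $\alpha$, and an arbitrary $2$-tensor $k=k^s+\varpi$, with $k^s$ symmetric and $\varpi$ skew. Its densities are
\begin{equation}\label{eq:constraints}
\begin{split}
\mu&=\tfrac12\left(R_g+(\Tr k)^2-|k|^2\right)-m\dv\alpha-\tfrac12m(m-1)|\alpha|^2,\\
J_j&=\nabla^ik_{ij}-\nabla_j\Tr k+m\,\alpha^ik^s_{ij}+(m-2)\,\alpha^i\varpi_{ij}.
\end{split}
\end{equation}
The DEC and asymptotic flatness are defined as before, with $\alpha=O_1(r^{-q-1})$. The energy and momentum of an end are
\begin{equation}\label{eq:ADM}
\begin{split}
E&=\lim_{R\to\infty}\frac1{m\omega_m}\int_{r=R}\left(\tfrac12(\partial_ig_{ij}-\partial_jg_{ii})-m\alpha_j\right)\frac{x^j}{r}\,dA,\\
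P_j&=\lim_{R\to\infty}\frac1{m\omega_m}\int_{r=R}\left(k_{ij}-(\Tr k)\delta_{ij}\right)\frac{x^i}{r}\,dA .
\end{split}
\end{equation}
Weyl data on $M'$ are \emph{conformally DEC-creased} if Definition \ref{def:crease} holds with $H_\pm$ replaced by $\cH_\pm=H_\pm+m\alpha(\nu_\pm)$.
\end{definition}

Ordinary data are those with $\alpha=0$ and $\varpi=0$. The skew part $\varpi$ is needed only for rigidity; nonsymmetric $k$ appears earlier in the work of Zhang \cite{Zhang}. Theorem \ref{thm:main} is a special case of the next statement, in which $\Sigma$ may be empty.

\begin{theorem}\label{thm:weyl}
An asymptotically flat, conformally DEC-creased Weyl initial data set satisfying the DEC has $E\geq|P|$ in every end.
\end{theorem}

Consider the \emph{gauge transformation} $(g,k,\alpha)\mapsto(e^{2w}g,e^wk,\alpha-dw)$. The standard conformal formulas for the scalar curvature, the divergence and the mean curvature show that it acts by
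\begin{equation}\label{eq:gauge}
(\mu,J)\mapsto(e^{-2w}\mu,e^{-w}J),\qquad(\gamma,\cH,T,\beta)\mapsto(e^{2w}\gamma,e^{-w}\cH,e^{-w}T,\beta).
\end{equation}
In particular it preserves the DEC. If $w$ is supported near $\Sigma_-$ and equals $-u$ on $\Sigma_-$, then the transformed data have $u=0$ and the same $V$, $E$ and $P$.

\section{Deformations}\label{sec:deform}

\subsection{Strict inequalities}
A dot will denote the linearization under a variation of $(k,\alpha)$, with $g$, $u$ and $f$ held fixed. Both $\mu-|J|$ and $[V]$ are homogeneous and superadditive functions of their arguments.

\begin{lemma}\label{lem:strict}
For data as in Theorem \ref{thm:weyl} there is a vector field $Z_0=O_1(r^{-q-1})$ on $M'$, with integrable divergence, such that the variation $\dot\alpha=-Z_0/m$, $\dot k=0$ satisfies
\[
\dot\mu-|\dot J|\geq r^{-n-\varsigma},\qquad[\dot V]\geq1 .
\]
\end{lemma}

\begin{proof}
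Define the \emph{level} of a component $\Omega$ of $M'$ as the least number of crossings of $\Sigma$ needed to reach a noncompact component. If $\Omega$ is compact, choose a component of $\partial\Omega$, called its \emph{exit}, which is glued to a component of lower level. Let $\eta$ be the inward normal of $\partial\Omega$. Solve $\Delta s=r^{-n-\varsigma}$ on $\Omega$, with $s=0$ on the exit, $\partial_\eta s=1$ on the rest of the boundary, and $s=O_2(r^{-q})$ in the ends. Put $Z_0=c_\Omega e^{\lambda s}\nabla s$ with $c_\Omega>0$. By \eqref{eq:constraints},
\[
\dot\mu-|\dot J|\geq c_\Omega e^{\lambda s}\left(r^{-n-\varsigma}+\lambda|\nabla s|^2-Cr^{-q-1}|\nabla s|\right)\geq \tfrac12c_\Omega e^{\lambda s}r^{-n-\varsigma}
\]
once $\lambda$ is large, because $2q+2>n+\varsigma$.

The side $\Sigma_+$ contributes $Z_0(\eta)(1,0,0)$ to $\dot V$, and $\Sigma_-$ contributes $e^uZ_0(\eta)(\cosh f,\sinh f,0)$. These vectors are future timelike, except possibly on an exit. The side opposite an exit is not an exit, and it belongs to a component of lower level. Hence $[\dot V]>0$ if the constants $c_\Omega$ decrease fast enough with the level. Finally, multiply $Z_0$ by a large constant.
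\end{proof}

The quadratic terms in \eqref{eq:constraints} are $O(r^{-2q-2})$, and $V$ is linear in $(k,\alpha)$. Replacing $\alpha$ by $\alpha-tZ_0/m$ for small $t>0$ therefore preserves the crease condition, changes $(E,P)$ by $O(t)$, and gives
\begin{equation}\label{eq:margin}
\mu-|J|\geq c\,r^{-n-\varsigma}.
\end{equation}

\subsection{Smoothing the crease}
As in \cite{Miao}, we interpolate across a thin layer. The rotation is produced by a large normal-normal component of $k$.

\begin{proposition}\label{prop:smooth}
Suppose that conformally DEC-creased, asymptotically flat Weyl data satisfy \eqref{eq:margin}. Then $M$ carries smooth Weyl data which agree with them outside a compact set and satisfy \eqref{eq:margin} for some $c>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:gauge} we may assume $u=0$. Use Fermi coordinates $g=dt^2+\gamma_t$, $|t|<t_0$, with $\partial_t=\nu_\pm$ at $t=0$, to define the smooth structure near $\Sigma$. Extend the data of each side smoothly past $t=0$, and mark the extensions by superscripts $\pm$. Write $\cH,T,\beta$ for the data of the level sets of $t$, and put $\kappa=k(\partial_t,\partial_t)$.

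Fix a nondecreasing smooth function $\chi_0$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For small $\ell>0$ let $\chi=\chi_0(t/\ell)$ and $\vartheta=\chi f$. First interpolate $\gamma_t$, $k$ and $\alpha$ linearly, with weights $1-\chi$ and $\chi$. Then add $\partial_t\vartheta$ to $\kappa$. Lastly, add a multiple of $dt$ to $\alpha$ and a multiple of $\gamma_t$ to $k$ so that
\[
\begin{pmatrix}\cH\\T\end{pmatrix}=B_\vartheta\left[(1-\chi)\begin{pmatrix}\cH^-\\T^-\end{pmatrix}+\chi B_{-f}\begin{pmatrix}\cH^+\\T^+\end{pmatrix}\right].
\]
The new data are smooth, and are unchanged for $|t|\geq\ell$.

Since $\gamma^+_t-\gamma^-_t=O(t)$, the quantities $\gamma_t$, $\partial_t\gamma_t$, $\alpha$ and $k-\partial_t\vartheta\,dt^2$ are bounded independently of $\ell$, together with their tangential derivatives. The Gauss-Codazzi form of \eqref{eq:constraints} thus reads
\[
\mu=-\partial_t\cH+\kappa T+O(1),\quad J(\partial_t)=-\partial_tT+\kappa\cH+O(1),\quad J|_{T\Sigma}=\partial_t\beta-d_\Sigma\kappa+O(1).
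\]
In the first two expressions, the terms containing $\kappa$ cancel the derivative of $B_\vartheta$ up to $O(1)$. Since $t\,\partial_t\chi$ is bounded, we find on $|t|\leq\ell$ that
\[
\begin{pmatrix}\mu\\J(\partial_t)\end{pmatrix}=\partial_t\chi\,B_{\vartheta-f}\begin{pmatrix}V_0\\V_1\end{pmatrix}+O(1),\qquad J|_{T\Sigma}=\partial_t\chi\,V'+O(1).
\]
Rotations preserve the condition $[V]\geq0$. Hence $\mu-|J|\geq-C$ in this layer, with $C$ independent of $\ell$.

Now replace $\alpha$ by $\alpha-a(t)dt$, where $0\leq a\leq1$. This changes $\mu-|J|$ by at least $ma'-Ca(1+|\kappa|)$. On $|t|\leq\ell$ take $a=\ell e^{C_1(1+t/\ell)}$, so that $a'\geq\frac12C_1(1+a/\ell)$. Since $|\kappa|\leq C/\ell$, a large $C_1$ independent of $\ell$ gives $\mu-|J|\geq1$ in the layer. Extend $a$ to a smooth function with compact support in $(-t_0,t_0)$, with $0\leq a\leq C\ell$ and $a'\geq-C\ell$. Outside the layer the loss is $O(\ell)$, which \eqref{eq:margin} absorbs when $\ell$ is small.
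\end{proof}

\subsection{Asymptotics}
The next result plays the role of the density theorem in \cite{EHLS}. For Weyl data it requires only linear equations on $\R^n$.

\begin{proposition}\label{prop:asymp}
Let smooth asymptotically flat Weyl data satisfy \eqref{eq:margin}. They can be modified within a chosen end, keeping a bound of the form \eqref{eq:margin} and changing $(E,P)$ arbitrarily little, so that for large $r$ we have $g=\delta$, $k,\alpha=O_\infty(r^{1-n})$, and
\begin{equation}\label{eq:expansion}
\begin{split}
\alpha_j&=-(E+o(1))\,r^{-n}x_j+O(r^{-n}),\\
k-(\Tr k)\delta&=m\,r^{-n}\left(x\otimes P+P\otimes x-(x\cdot P)\delta\right)+O(r^{-n}).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathsf d=(g-\delta,k,\alpha)$, and let $\mathsf L$ be the linearization of $(\mu,J)$ at the trivial data $(\delta,0,0)$. Then $(\mu,J)=\mathsf L\mathsf d+O(r^{-2q-2})$. So $\mathsf L\mathsf d$ is integrable, and for $r\geq r_0$ its first component exceeds the norm of its second by at least $c_1r^{-n-\varsigma}$, where $c_1>0$ and $r_0$ is large.

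Let $\chi_R$ be a radial cutoff at scale $R\gg r_0$, equal to $1$ for $r\leq R$ and to $0$ for $r\geq2R$. The commutator $[\mathsf L,\chi_R]\mathsf d$ is supported in $R\leq r\leq2R$ and is $O_1(R^{-q-2})$. Consider $\alpha'=d\psi$, and $k'$ given by
\[
k'_{ij}-(\Tr k')\delta_{ij}=\partial_i\Xi_j+\partial_j\Xi_i-(\dv\Xi)\delta_{ij},
\]
for which $\mathsf L(0,k',\alpha')=(-m\Delta\psi,\Delta\Xi)$. Take for $\psi$ and $\Xi$ the Newtonian potentials on $\R^n$ that solve
\[
\mathsf L(0,k',\alpha')=-[\mathsf L,\chi_R]\mathsf d+\left(c_1(1-\chi_R)r^{-n-\varsigma},0\right).
\]
As $q<n-2$, we have $|\partial^l(k',\alpha')|\leq C(r+R)^{-q-1-l}$ for $l=0,1$. Let $\mathsf d'=\chi_R\mathsf d+(0,k',\alpha')$ for $r\geq2r_0$, and cut off $(k',\alpha')$ on $r_0\leq r\leq2r_0$. For $r\geq2r_0$,
\[
\mathsf L\mathsf d'=\chi_R\mathsf L\mathsf d+\left(c_1(1-\chi_R)r^{-n-\varsigma},0\right).
\]
The nonlinear remainder is at most $Cr^{-2q-2}$ with $C$ independent of $r_0$ and $R$. Thus \eqref{eq:margin} holds on $r\geq2r_0$ if $r_0$ was chosen large. It holds on $r\leq2r_0$ for large $R$, since there $\mathsf d'-\mathsf d\to0$ in $C^1$ and the metric is unchanged.

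The new $(E,P)$ is a flux through $r=2r_0$ plus a multiple of $\int_{r\geq2r_0}\mathsf L\mathsf d'$. It converges to the old one by dominated convergence. Finally, for $r\geq 2R$ the field $\Xi$ is harmonic, and $\psi$ is a harmonic function plus a radial one. Expanding them and reading off the leading coefficients from \eqref{eq:ADM} gives \eqref{eq:expansion}.
\end{proof}

\section{Existence of Stable Marginal Hypersurfaces}\label{sec:marginal}

A set $\cO$ of locally finite perimeter in a Riemannian $n$-manifold is \emph{$\lambda$-minimizing} in an open set $U$ if
\[
\operatorname{Per}(\cO;U')\leq\operatorname{Per}(\cO';U')+\lambda\operatorname{vol}(\cO\triangle\cO')\qquad\text{whenever }\cO\triangle\cO'\Subset U'\Subset U.
\]
We use the following standard facts; see \cite[Part III]{Maggi} and \cite[Appendix A]{EichmairPlateau}. The boundary $S=\partial\cO$ is the union of an embedded $C^{1,\epsilon}$ hypersurface $\reg$ and a closed set $\sing$. The latter is empty if $n\leq7$, and has Hausdorff dimension at most $n-8$ otherwise. A sequence of $\lambda_j$-minimizing sets with $\lambda_j\to\lambda$ subconverges in $L^1_{loc}$ to a $\lambda$-minimizing set. The boundaries converge locally in Hausdorff distance, and near regular points of the limit they converge as single graphs in $C^{1,\epsilon}$.

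Let $F(x,v)$ be a smooth function on the tangent bundle. The linearization of $H+F(x,\nu)$ under normal variations of a hypersurface is
\[
L=-\Delta+2\cX\cdot\nabla+\cP,\qquad\cX=-\tfrac12(\partial_vF)^\top,\qquad\cP=-|A|^2-\operatorname{Ric}(\nu,\nu)+\nabla_\nu F.
\]
Here $A$ is the second fundamental form, and $\nabla F$ is the derivative in $x$ with $v$ held parallel. For $F=\Tr k-k(v,v)$ the next lemma is due to Andersson-Metzger \cite{AM} and Eichmair \cite{EichmairPlateau}, and rests on the regularized Jang equation of \cite{SY}. We need a general $F$, so we give the proof.

\begin{lemma}\label{lem:existence}
Let $\Omega^n$ be compact, with $\partial\Omega=\partial_+\Omega\sqcup\partial_-\Omega$. Suppose that $\partial_\pm\Omega$ have disjoint closed collars $\mathcal C_\pm$, foliated by equidistant hypersurfaces on which $\pm(H+F(x,\nu))>0$. Here $\nu$ points toward $\partial_+\Omega$ in $\mathcal C_+$, and away from $\partial_-\Omega$ in $\mathcal C_-$. Then there is a set $\cO$ with $\mathcal C_-\subset\cO\subset\Omega\setminus\mathcal C_+$, up to null sets, having the following properties.
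\begin{enumerate}
\item[(i)] In each open $U\subset\operatorname{int}\Omega$ it is $\lambda$-minimizing, with $\lambda=\sup\{|F(x,v)|:x\in U,\ |v|\leq1\}$.
\item[(ii)] The regular part $\reg$ of its boundary in $\operatorname{int}\Omega$ is smooth, and $H+F(x,\nu)=0$ for the outward normal.
\item[(iii)] $\int_{\reg}|\nabla\xi+\xi\cX|^2+\cP\xi^2\geq0$ for all $\xi\in C_c^\infty(\reg)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $\Omega$ in a closed manifold $\widehat\Omega$ and extend $g$ and $F$. For $\epsilon>0$ consider on $\widehat\Omega$ the equation
\begin{equation}\label{eq:jang}
\dv v+F(x,v)=\epsilon\varphi,\qquad v=\Theta\nabla\varphi,\qquad\Theta=(1+|\nabla\varphi|^2)^{-1/2}.
\end{equation}
It says that the graph of $\varphi$ in $\widehat\Omega\times\R$, with unit normal $(v,-\Theta)$, satisfies $H+F(x,v)=\epsilon t$. Let $L_\epsilon$ be the linearization of $H+F$ on the graph. Invariance under vertical translation gives
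\begin{equation}\label{eq:jacobi}
L_\epsilon\Theta=\epsilon(1-\Theta^2).
\end{equation}
The maximum principle bounds $\epsilon|\varphi|$. At a minimum of $\Theta$, \eqref{eq:jacobi} gives $\epsilon(1-\Theta^2)\leq C\Theta$, which bounds $|\nabla\varphi|$. Higher estimates follow from the theory of quasilinear equations \cite{GT}. The linearization of \eqref{eq:jang} is invertible, since its zeroth order coefficient is $-\epsilon$. The continuity method, with $F$ replaced by $sF$ for $0\leq s\leq1$, now yields a solution $\varphi_\epsilon$.

We next choose the extension of $F$ so as to obtain barriers. Let $d$ be the signed distance to $\partial_+\Omega$, with $\mathcal C_+=\{-d_0\leq d\leq0\}$. The collar inequality persists up to some $d=d_1>0$. Choose a smooth function $b$ on $[-d_0,2d_1]$ with $b'<0$, $b(-d_0)=1$ and $b(2d_1)=-1$. If $1-b$ and $b'$ are small on $[-d_0,d_1]$, then there
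\[
\dv(b\nabla d)+F(x,b\nabla d)\geq c>0.
\]
By adding to $F$ a nonnegative function of $x$ supported in $\{0<d<3d_1\}$, we arrange this on all of $[-d_0,2d_1]$. Let $\underline\varphi(d)$ be a primitive of $b/\sqrt{1-b^2}$. It is bounded, and increases with infinite slope as one moves inward from either endpoint. So $\varphi_\epsilon-\underline\varphi$ has an interior minimum on $\{-d_0\leq d\leq2d_1\}$, and \eqref{eq:jang} gives $\epsilon\varphi_\epsilon\geq c$ at that point. Hence $\varphi_\epsilon\geq c/\epsilon-C$ on $\mathcal C_+$. The same argument for $-\varphi_\epsilon$ and $-F(x,-v)$ gives $\varphi_\epsilon\leq-c/\epsilon+C$ on $\mathcal C_-$.

By the pigeonhole principle there is $s_\epsilon\in[0,\epsilon^{-1/2}]$ with
\begin{equation}\label{eq:pigeon}
\operatorname{vol}\{|\varphi_\epsilon-s_\epsilon|\leq\epsilon^{-1/4}\}\leq C\epsilon^{1/4}.
\end{equation}
Let $G_\epsilon=\{t>\varphi_\epsilon-s_\epsilon\}$. The $t$-independent unit vector field $(v,-\Theta)$ is the outward normal along $\partial G_\epsilon$, and has divergence $\epsilon\varphi_\epsilon-F$. We have $\varphi_\epsilon<t+s_\epsilon$ in $G_\epsilon$, and the reverse inequality outside. For a compact perturbation $G'$ of $G_\epsilon$ in a bounded open set $U'$, the divergence theorem therefore gives
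\[
\operatorname{Per}(G_\epsilon;U')\leq\operatorname{Per}(G';U')+\int_{G_\epsilon\triangle G'}\left(|F(x,v)|+\epsilon|t+s_\epsilon|\right).
\]
Thus a subsequence of the $G_\epsilon$ converges as $\epsilon\to0$, and by \eqref{eq:pigeon} the limit is a product $\cO\times\R$. Testing on long cylinders gives (i), and the barriers give the stated inclusions. Near $\reg\times\R$ the convergence is smooth by Schauder estimates, which gives (ii).

For (iii) we use the symmetrization of Galloway-Schoen \cite{GS}. Let $y=\nabla\log\Theta$ on the graph. Multiplying $L_\epsilon\Theta\geq0$ by $\xi^2/\Theta$ and integrating, for $\xi$ of compact support, yields
\[
0\leq\int2\xi y\cdot(\nabla\xi+\xi\cX_\epsilon)-\xi^2|y|^2+\cP_\epsilon\xi^2\leq\int|\nabla\xi+\xi\cX_\epsilon|^2+\cP_\epsilon\xi^2 .
\]
This passes to $\reg\times\R$. Test functions $\xi(x)\chi(t/t_1)$ with $t_1\to\infty$ give (iii).
\end{proof}

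From now on we take, for given Weyl data,
\begin{equation}\label{eq:F}
F(x,v)=\Tr k-k(v,v)+m\alpha(v).
\end{equation}
Along $\reg$ write $a=\alpha^\top$ and $p=\varpi(\cdot,\nu)^\top$, and let $R_S$ be the scalar curvature.

\begin{lemma}\label{lem:stability}
Suppose that (ii) and (iii) of Lemma \ref{lem:existence} hold for the function \eqref{eq:F}. If $m=2$ and $\widehat S$ is a closed component of $\reg$, then
\begin{equation}\label{eq:stab2}
\int_{\widehat S}R_S\geq2\int_{\widehat S}\mu+J(\nu).
\end{equation}
If $m\geq3$, put $c_m=\frac{4(m-1)}{m-2}$ and $\mathbf b=p-\frac{m-2}2a$. Then for all $\xi\in C^\infty_c(\reg)$,
\begin{equation}\label{eq:stab}
\int c_m|\nabla\xi|^2+R_S\xi^2\geq2\int(\mu+J(\nu))\xi^2+2\int|\nabla\xi+\xi\mathbf b|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $(\mu^s,J^s)$ be the densities of $(g,k^s,\alpha)$, and note that $F$ does not involve $\varpi$. Decompose $k^s$ into $\kappa=k^s(\nu,\nu)$, $\beta=k^s(\nu,\cdot)^\top$ and a tangential part $k^\top$ of trace $T$. Put $\alpha_\nu=\alpha(\nu)$. Then $\cX=\beta-\frac m2a$. The three kinds of terms in $\cP$ are given by
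\begin{align*}
-|A|^2-\operatorname{Ric}(\nu,\nu)&=\tfrac12(R_S-R_g-H^2-|A|^2),\\
\nabla_\nu\Tr k-(\nabla_\nu k^s)(\nu,\nu)&=-(\dv k^s-d\Tr k)(\nu)+\dv_S\beta+H\kappa-\langle A,k^\top\rangle,\\
m(\nabla_\nu\alpha)(\nu)&=m(\dv\alpha-\dv_Sa-H\alpha_\nu).
\end{align*}
Adding these and inserting \eqref{eq:constraints}, we obtain
\begin{align*}
\cP={}&\tfrac12R_S-\mu^s-J^s(\nu)-|\beta|^2+\dv_S\beta+m\beta\cdot a-m\dv_Sa-\tfrac12m(m-1)|a|^2\\
&+\kappa(H+T+m\alpha_\nu)+\tfrac12(T^2-H^2)-mH\alpha_\nu-\tfrac12m(m-1)\alpha_\nu^2-\tfrac12|A+k^\top|^2 .
\end{align*}
Since $H+T=-m\alpha_\nu$, the second line equals $\frac1{2m}(H+T)^2-\frac12|A+k^\top|^2\leq0$. In $\cP+|\cX|^2-\dv_S\cX$ the terms containing $\beta$ cancel, so (iii) implies
\[
\int2|\nabla\xi|^2+\left(R_S-m\dv_Sa-\tfrac12m(m-2)|a|^2\right)\xi^2\geq2\int(\mu^s+J^s(\nu))\xi^2 .
\]
Moreover,
\[
\mu^s=\mu+\tfrac12|\varpi|^2\geq\mu+|p|^2,\qquad J^s(\nu)=J(\nu)-\dv_Sp-(m-2)p\cdot a.
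\]
For $m=2$, take $\xi=1$ on $\widehat S$ to get \eqref{eq:stab2}. For $m\geq3$, put $G=\nabla\xi-\frac{m-2}2\xi a$ and integrate the divergences by parts. The result is
\[
\int c_m|\nabla\xi|^2+R_S\xi^2\geq\int2(\mu+J(\nu))\xi^2+\tfrac{2m}{m-2}|G|^2+4\xi p\cdot G+2|p|^2\xi^2,
\]
and the last three terms are at least $2|G+\xi p|^2$.
\end{proof}

\section{Proof of the Mass Inequality}\label{sec:proof}

We use the following special case of the theorem of Brendle-Wang.

\begin{theorem}[{\cite[Theorem 1.5]{BW}}]\label{thm:BW}
Let $\tilde g$ be a complete metric on a manifold of dimension $m\geq3$, with an end on which $\tilde g=(1+\mathfrak a|x|^{2-m})\delta+O_\infty(|x|^{2-m-\epsilon})$ for some $\epsilon>0$. If $m=3$, assume that the complement of this end is bounded. Let $\varrho$ and $\tilde Q$ be smooth positive functions, with $\varrho=1$ and $\tilde Q=O_\infty(|x|^{-m-\epsilon})$ far out in this end. If
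\[
R_{\tilde g}-2\Delta_{\tilde g}\log\varrho-\tfrac{m+1}{m+2}|d\log\varrho|_{\tilde g}^2\geq2\tilde Q,
\]
then $\mathfrak a>0$.
\end{theorem}

Suppose that Theorem \ref{thm:weyl} fails, so that $E<|P|$ in some end. By Section \ref{sec:deform} we may assume that the data are smooth on $M$, that $\sigma:=\mu-|J|\geq cr^{-n-\varsigma}$, and that the conclusions of Proposition \ref{prop:asymp} hold in this end. We may also pass to the orientation cover, which only adds ends. Rotate the coordinates so that $P=-|P|e_n$, and write $x=(x',x_n)$ and $\rho=|x'|$. By \eqref{eq:expansion} and \eqref{eq:F},
\[
F(x,e_n)=m\left(|P|-E+o(1)\right)x_nr^{-n}+O(r^{-n}).
\]
Fix $\Lambda$ so large that $g=\delta$ for $r\geq\Lambda/2$ and $x_nF(x,e_n)>0$ for $|x_n|\geq\Lambda$.

\subsection{Periodic approximation}
For large $\ell$, truncate the chosen end to the box $|x_n|\leq\Lambda+1$, $|x_i|\leq\ell$ for $i<n$, and identify opposite lateral faces. Truncate the other ends at fixed large coordinate spheres. Call the resulting compact manifold $\Omega_\ell$. Let $\chi$ be a cutoff in $\rho$ at scale $\ell$, equal to $1$ for $\rho\leq\ell/4$ and to $0$ for $\rho\geq\ell/2$, and set
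\[
k_\ell=\chi k,\qquad\alpha_\ell=\chi\alpha+(1-\chi)\ell^{-n}x_ndx_n .
\]
In the chosen end the associated function satisfies $|F_\ell|\leq Cr^{1-n}$ for $|v|\leq1$, and $x_nF_\ell(x,e_n)>0$ for $|x_n|\geq\Lambda$. The densities are unchanged for $\rho\leq\ell/4$, and $|\mu_\ell|+|J_\ell|\leq C\ell^{-n}$ elsewhere.

Let $\partial_+\Omega_\ell$ be the top face. Let $\partial_-\Omega_\ell$ consist of the bottom face and the spheres, whose mean curvature dominates $F$. Lemma \ref{lem:existence} applies with collars of width independent of $\ell$. It yields sets $\cO_\ell$ whose boundaries $S_\ell$ lie in $|x_n|\leq\Lambda$ and avoid fixed neighborhoods of the spheres.

We claim that there is $\rho_0$, independent of $\ell$, such that $S_\ell\cap\{\rho\geq\rho_0\}$ is the graph of a function $y_\ell(x')$ over the whole region $\rho\geq\rho_0$ of the torus. To see this, extend $\cO_\ell$ by the half-space below the slab. Truncating a competitor to the slab $|x_n|\leq\Lambda+\frac12$ increases neither its perimeter nor its symmetric difference with $\cO_\ell$. So $\cO_\ell$ is $C\rho^{1-n}$-minimizing in the ball of radius $\rho/2n$ about $(x',0)$. After rescaling by $1/\rho$, these sets converge to a half-space as $\rho\to\infty$, uniformly in $\ell$. The claim follows from the convergence theorem recalled in Section \ref{sec:marginal}, which also gives scale invariant $C^{1,\epsilon}$ bounds. Since $|y_\ell|\leq\Lambda$ and
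\begin{equation}\label{eq:graph}
\dv\frac{\nabla y_\ell}{\sqrt{1+|\nabla y_\ell|^2}}=F_\ell(x,\nu),
\end{equation}
Schauder estimates give $y_\ell=O_\infty(1)$, uniformly in $\ell$.

Suppose that $n=3$. The component of $S_\ell$ containing the graph is a smooth closed surface that contains a punctured torus. By Gauss-Bonnet the left side of \eqref{eq:stab2} is nonpositive. On the right side, the annulus $\rho_0\leq\rho\leq2\rho_0$ contributes at least $c>0$, and the rest contributes at least $-C\ell^{-3}\ell^2$. This is a contradiction for large $\ell$. From now on $n\geq4$.

\subsection{The limit hypersurface}
Let $\ell\to\infty$ along a subsequence. The limit boundary $S$ has bounded mean curvature, its singular set is compact, and the convergence is smooth on compact subsets of $\reg$. For $\rho\geq\rho_0$ it is the graph of a function $y=O_\infty(1)$. Let $\widehat S$ be the component of $\reg$ containing this graph, with induced metric $g_S$.

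In the slab we have $F(x,e_n)=O_\infty(\rho^{-n})$. Hence \eqref{eq:graph} gives, on $\R^m$,
\[
\Delta y=O(\rho^{-m-1})+O(|\nabla y|^2|\nabla^2y|),
\]
with corresponding bounds for derivatives. Recall that for $0<\tau<m-2$, a bounded function with $\Delta y=O_\infty(\rho^{-2-\tau})$ is a constant plus $O_\infty(\rho^{-\tau})$. Applying this finitely many times, we reach $\tau=m-\frac52$. Since $m\geq 3$, it follows that
\begin{equation}\label{eq:AFS}
g_S=\delta+O_\infty(\rho^{-m}),\qquad R_S=O_\infty(\rho^{-m-2}).
\end{equation}

Call a smooth function $\xi$ on $\widehat S$ \emph{admissible} if it vanishes near $\sing$ and is constant for large $\rho$. Extend such a function to the ambient manifold, so that it is constant for large $\rho$ and vanishes near $S\setminus\widehat S$, and use it in \eqref{eq:stab} on $S_\ell$. On $S_\ell\cap\{\rho\geq\rho_1\}$ we have
\[
R_{S_\ell}=H^2-|A|^2\leq C\rho^{-2m},\qquad\mu_\ell+J_\ell(\nu)\geq-C\ell^{-n}.
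\]
Discarding this region, for $\rho_1$ large, thus causes an error of at most $C\rho_1^{-m}+C\ell^{-1}$. Letting $\ell\to\infty$ and then $\rho_1\to\infty$, we obtain for all admissible $\xi$
\begin{equation}\label{eq:strong}
\int_{\widehat S}c_m|\nabla\xi|^2+R_S\xi^2\geq2\int_{\widehat S}\sigma\xi^2+2\int_{\widehat S}|\nabla\xi+\xi\mathbf b|^2.
\end{equation}
The vector field $\mathbf b$ is bounded.

\subsection{Blowing up the singular set}
If $\sing$ is empty, put $\Psi=0$. Otherwise $m\geq7$, and $\sing$ has zero Hausdorff measure in dimension $s=m-\frac{13}2$. For each $j\geq1$, cover it by finitely many small balls centered on it, the $s$-th powers of whose radii sum to at most $2^{-j}$. Enumerate all of these balls as $B(p_i,r_i)$. Then $\sum r_i^s\leq1$, and each singular point lies in balls with arbitrarily small $r_i$. Let $d_i$ be the ambient distance to $p_i$. Fix a cutoff $\chi_0$ with small support, equal to $1$ near $0$ and on every interval $[0,2r_i]$, and define
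\[
\Psi=\sum_ir_i^s\,\chi_0(d_i)\,d_i^{\,3-m}.
\]
This function has compact support in $M$ and is smooth away from $\sing$. It satisfies
\begin{equation}\label{eq:growth}
\Psi\geq c\,r_i^{-7/2}\quad\text{on }B(p_i,2r_i),
\end{equation}
and so it tends to infinity at $\sing$.

Since $H$ is bounded, on $\widehat S$ we have
\[
\Delta d_i^{\,3-m}=(m-3)d_i^{\,1-m}\left((m-1)|\nabla d_i|^2-m+O(d_i)\right)\leq-c\,d_i^{\,1-m}
\]
for small $d_i$. This dominates any fixed multiple of $d_i^{\,3-m}$ and of its gradient near $p_i$. Summing over $i$, we find for every $K>0$ a constant $C_K$ with
\begin{equation}\label{eq:super}
\Delta\Psi+K|\nabla\Psi|+K\Psi\leq C_K\quad\text{on }\widehat S.
\end{equation}

Let $w=1+\eta\Psi$ with $\eta>0$ small, and let $z=\nabla\log w$. The inequality
\[
|\nabla\xi+\xi\mathbf b|^2\geq\xi z\cdot(\nabla\xi+\xi\mathbf b)-\tfrac14\xi^2|z|^2
\]
and an integration by parts give
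\[
2\int|\nabla\xi+\xi\mathbf b|^2\geq\int\left(\tfrac12|z|^2-\frac{\Delta w+2|\mathbf b||\nabla w|}{w}\right)\xi^2 .
\]
By \eqref{eq:super}, the quotient is at most $C\eta$. It vanishes outside the support of $\Psi$, so it is at most $\sigma$ when $\eta$ is small. Choose a smooth function $Q$ on $\widehat S$ with $0<Q\leq\sigma/2$ and $Q=c\rho^{-m-2}$ for large $\rho$. With $U=R_S-\frac12|z|^2-Q$, inequality \eqref{eq:strong} now implies
\begin{equation}\label{eq:q}
\mathfrak q(\xi):=\int_{\widehat S}c_m|\nabla\xi|^2+U\xi^2\geq\int_{\widehat S}Q\xi^2\qquad\text{for all admissible }\xi.
\end{equation}

\begin{lemma}\label{lem:zeta}
There is a positive solution of $c_m\Delta\zeta=U\zeta$ on $\widehat S$ with
\[
\zeta=1+\mathfrak m\rho^{2-m}+O_\infty(\rho^{1-m}),\qquad\mathfrak m<0.
\]
For each $\theta>0$ there is $c>0$ such that $\zeta\geq cw^{-\theta}$ on $\widehat S$.
\end{lemma}

\begin{proof}
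Exhaust $\widehat S$ by smooth connected domains $D_j$ which contain the end and stay away from $\sing$. On $D_j$ we have $|U|\leq C_jQ$, so \eqref{eq:q} shows that $\mathfrak q$ controls the Dirichlet energy there. Hence $\mathfrak q$ has a unique minimizer $\zeta_j$ among functions that vanish on $\partial D_j$ and tend to $1$ at infinity. It is a positive solution on $D_j$. By \eqref{eq:AFS} it has an expansion of the stated form, with some coefficient $\mathfrak m_j$. Integration by parts and \eqref{eq:q} give
\[
-c_m(m-2)\omega_{m-1}\mathfrak m_j=\mathfrak q(\zeta_j)\geq\int Q\zeta_j^2 .
\]
The numbers $\mathfrak q(\zeta_j)$ decrease, and the functions $\zeta_j$ increase by the maximum principle. By the Harnack inequality they converge locally smoothly to a positive solution $\zeta$. In the end, $\zeta_j$ solves a fixed exterior Dirichlet problem with convergent boundary values. So $\zeta$ has the stated expansion, with $\mathfrak m=\lim\mathfrak m_j$, and $\mathfrak m<0$ because $\int Q\zeta^2>0$.

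It remains to bound $\zeta$ from below near $\sing$. By the Gauss equation $R_S$ is bounded above, so $\Delta\zeta\leq C_0\zeta$ for some $C_0>0$. By \eqref{eq:super} with $K$ large,
\[
\Delta\Psi^{-\theta}\geq-\theta\Psi^{-\theta-1}\Delta\Psi\geq C_0\Psi^{-\theta}\quad\text{on }\{\Psi\geq t_1\},
\]
for some large $t_1$. Choose $c$ with $c\Psi^{-\theta}\leq\zeta$ on the compact set $\widehat S\cap\{\Psi=t_1\}$. Since $\Psi^{-\theta}\to0$ at $\sing$, the maximum principle extends this inequality to $\widehat S\cap\{\Psi\geq t_1\}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:weyl} and \ref{thm:main}]
The metric $\hat g=\zeta^{4/(m-2)}g_S$ has scalar curvature $\zeta^{-4/(m-2)}(\frac12|z|^2+Q)$. For any function $\phi$, the metric $\tilde g=e^{2\phi}\hat g$ and the weight $\varrho=e^{-(m-1)\phi}$ satisfy
\[
e^{2\phi}\left(R_{\tilde g}-2\Delta_{\tilde g}\log\varrho-\tfrac{m+1}{m+2}|d\log\varrho|^2_{\tilde g}\right)=R_{\hat g}-\tfrac{3(m-1)}{m+2}|d\phi|^2_{\hat g}.
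\]
Take $\phi=\frac25\log w$. Since $\frac{12}{25}<\frac12$, the curvature hypothesis of Theorem \ref{thm:BW} holds with $2\tilde Q=w^{-4/5}\zeta^{-4/(m-2)}Q$. Far out in the end $w=1$, and the asymptotic hypotheses hold with $\mathfrak a=4\mathfrak m/(m-2)<0$. If $m=3$ there is no singular set, so the complement of the end is bounded.

Finally we check that $\tilde g$ is complete. Lemma \ref{lem:zeta} with small $\theta$ gives $\tilde g\geq cw^{2/3}g_S$. A divergent path of finite $\tilde g$-length would therefore converge in $M$ to a point of $\sing$. It would cross annuli $B(p_i,2r_i)\setminus B(p_i,r_i)$ with $r_i\to0$. By \eqref{eq:growth} each crossing has $\tilde g$-length at least $c\,r_i^{-1/6}$, which is impossible. Theorem \ref{thm:BW} now gives $\mathfrak a>0$, a contradiction.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

Let $(M',g,k)$ be as in Theorem \ref{thm:main}. The bundle $\R\oplus TM'$ has the Lorentz metric $-N^2+|X|^2$, and the metric connection
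\[
\overline\nabla(N,X)=\left(dN+k(X,\cdot),\ \nabla X+Nk\right).
\]
We will obtain parallel sections as Lagrange multipliers, in the spirit of Huang-Lee \cite{HL}. Theorem \ref{thm:weyl} lets us vary $\alpha$ and $\varpi$, and this gives first order equations for the multiplier directly.

\begin{proposition}\label{prop:parallel}
Suppose that $E+P\cdot e=0$ in some end, for a unit vector $e\in\R^n$. Then there is a parallel section $Y=(N,X)$ on $M'$ which tends to $(1,e)$ in that end, and which satisfies along $\Sigma$
\begin{equation}\label{eq:transmission}
\begin{pmatrix}N_-\\X_-\cdot\nu_-\end{pmatrix}=e^{-(n-2)u}B_f\begin{pmatrix}N_+\\X_+\cdot\nu_+\end{pmatrix},\qquad X_-^\top=e^{-(n-1)u}X_+^\top ,
\end{equation}
where $X_\pm^\top$ are regarded as vector fields on $\Sigma$.
\end{proposition}

\begin{proof}
Consider pairs $\cZ=(Z,\Pi)$ of a smooth vector field and a smooth $2$-tensor on $M'$. We require that outside a compact set they vanish in the other ends, and have in the chosen end the form
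\[
Z=z_0r^{-n}x,\qquad\Pi=r^{-n}\left(x\otimes z+z\otimes x-(x\cdot z)\delta\right),\qquad(z_0,z)\in\R\times\R^n .
\]
Such a pair defines a variation by $\dot\alpha=-Z/m$ and $\dot k-(\Tr\dot k)g=\Pi$. We compute
\[
\dot\mu=\dv Z-\langle k,\Pi\rangle,\qquad\dot J_j=\nabla^i\Pi_{ij}-k_{ij}Z^i,\qquad(\dot E,\dot P)=(z_0,z)/m,
\]
and on each side of $\Sigma$,
\[
\dot\cH=-Z\cdot\nu,\qquad\dot T=-\Pi(\nu,\nu),\qquad\dot\beta=\Pi(\nu,\cdot)^\top .
\]
The model fields are divergence free for $\delta$, so $(\dot\mu,\dot J)=O(r^{-n-q})$. Put $\cD\cZ=(\dot\mu,\dot J,\dot V)$ and
\[
\|\cD\cZ\|=\sup_{M'}r^{n+\varsigma}\left(|\dot\mu|+|\dot J|\right)+\sup_\Sigma\left(|\dot V_0|+|\dot V_1|+|\dot V'|\right).
\]

Let $\lambda>\|\cD\cZ\|$, and let $Z_0$ be given by Lemma \ref{lem:strict}. For small $t>0$, the Weyl data obtained by adding the variation $t(\pm\cZ+\lambda(Z_0,0))$ satisfy the DEC and the crease condition. By Theorem \ref{thm:weyl} they have $E+P\cdot e\geq0$. It follows that
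\[
|\dot E+\dot P\cdot e|\leq C\|\cD\cZ\|,
\]
where $C$ depends only on the flux of $Z_0$. Since $r^{n+\varsigma}(\dot\mu,\dot J)$ vanishes at infinity, the Hahn-Banach and Riesz theorems provide vector-valued Radon measures $Y=(N,X)$ on $M'$ and $Y_\Sigma$ on $\Sigma$ such that, for all $\cZ$,
\begin{equation}\label{eq:multiplier}
m\omega_m(\dot E+\dot P\cdot e)=\int_{M'}\left(N\dot\mu+\dot J(X)\right)+\int_\Sigma Y_\Sigma\cdot\dot V .
\end{equation}

For smooth $Y$ we have the identity
\begin{equation}\label{eq:parts}
N\dot\mu+\dot J(X)=\dv\left(NZ+\Pi(\cdot,X)\right)-\langle\cZ,\overline\nabla Y\rangle .
\end{equation}
Thus, taking $\cZ$ with compact support in the interior shows that $\overline\nabla Y=0$ there as a distribution. So in the interior $Y$ is a smooth parallel section, and parallel transport extends it smoothly to the boundary. Next take $\cZ$ with compact support, vanishing on $\partial M'$. Then $\dot V=0$, while the boundary values of $(\dot\mu,\dot J)$ are arbitrary. Hence the measure $Y$ has no part concentrated on $\partial M'$.

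For general $\cZ$ with compact support, \eqref{eq:multiplier} and \eqref{eq:parts} now give
\[
\int_\Sigma Y_\Sigma\cdot\dot V=\int_{\Sigma_+}\left(NZ\cdot\nu+\Pi(\nu,X)\right)dA_+-\int_{\Sigma_-}\left(NZ\cdot\nu+\Pi(\nu,X)\right)dA_- .
\]
Varying $\cZ$ on $\Sigma_+$ and using \eqref{eq:V} shows that $Y_\Sigma=(N_+,X_+\cdot\nu_+,X_+^\top)\,dA_+$. Varying $\cZ$ on $\Sigma_-$, where $dA_-=e^{(n-1)u}dA_+$, gives \eqref{eq:transmission}.

The coefficients of $\overline\nabla$ are $O(r^{-q-1})$, so $Y$ has a limit $(N_\infty,X_\infty)$ in the chosen end. For general $\cZ$, the right side of \eqref{eq:multiplier} reduces to the flux at infinity, which is $\omega_m(N_\infty z_0+X_\infty\cdot z)$. The left side is $\omega_m(z_0+e\cdot z)$. Hence the limit is $(1,e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
The map \eqref{eq:transmission} is $e^{-(n-2)u}$ times a Lorentz isometry that preserves time orientation. The section given by Proposition \ref{prop:parallel} is future null at infinity. Since $M$ is connected, it is future null on all of $M'$. This proves (i).

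If $E=0$, then $P=0$ and the proposition applies to every $e$. Taking linear combinations, we get parallel sections $Y_a=(N_a,X_a)$, $0\leq a\leq n$, which satisfy \eqref{eq:transmission} and tend to the standard basis of $\R^{1,n}$. On each component $\Omega$ of $M'$ their Gram matrix is constant. By \eqref{eq:transmission} it equals $c_\Omega^2\eta_{ab}$, where $\eta$ is the Minkowski metric and $c_\Omega>0$. Moreover, $e^{-(n-2)u}$ is the ratio $c_{\Omega_-}/c_{\Omega_+}$ of the constants on the two sides. So $u$ is locally constant, and it becomes zero if lengths on each $\Omega$ are multiplied by $c_\Omega^{1/(n-2)}$. Apply the proposition again to the rescaled data. The $Y_a$ now form an orthonormal frame on all of $M'$.

The $1$-forms $X_a$ are closed, because $\nabla X_a=-N_ak$ is symmetric. By \eqref{eq:transmission} they have the same pullback to $\Sigma$ from both sides. On the universal cover $\widetilde M$ there is therefore a Lipschitz map $\Phi$ to $\R^{1,n}$, smooth up to the crease from each side, with $d\Phi^a=\eta^{ab}X_b$. The frame $Y_a$ identifies $\R\oplus TM'$ with $\R^{1,n}$, isometrically and compatibly with the connections. This identification sends $(0,W)$ to $d\Phi(W)$, and $(1,0)$ to the future unit normal $\tau$. Since $\overline\nabla_W(1,0)=(0,k(W,\cdot))$, the map $\Phi$ induces $g$ and $k$.

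Let $\bar\Phi=(\Phi^1,\dots,\Phi^n)$. This map does not decrease lengths, and it is a local diffeomorphism off the crease. Along the crease, \eqref{eq:transmission} gives
\[
d\Phi(\nu_+)=\cosh f\,d\Phi(\nu_-)+\sinh f\,\tau_-.
\]
So the two tangent hyperplanes are joined by a path of spacelike hyperplanes containing $d\Phi(T\Sigma)$, each of which projects isomorphically to $\R^n$. Consequently $d\bar\Phi(\nu_\pm)$ lie on the same side of $d\bar\Phi(T\Sigma)$, and $\bar\Phi$ is a local bi-Lipschitz homeomorphism there as well. As $\widetilde M$ is complete, $\bar\Phi$ is a covering of $\R^n$, and hence a homeomorphism. Each end of $M$ is simply connected, so it lifts to $|\pi_1(M)|$ ends of $\widetilde M\cong\R^n$. Thus $\widetilde M=M$, and $\Phi$ embeds $M$ onto an entire graph.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fillin}]
The end of $M_+$ has $E=0$, so Theorem \ref{thm:rigidity}(ii) applies. There are only two components, so $u$ is constant. A dilation of $\R^{1,n}$ undoes the rescaling of $M_-$.
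\end{proof}

\section{Creases That Are Not Conformal}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\Omega\subset\R^n$ be the unit tubular neighborhood of a round circle of radius $R>1$, and let $\Sigma=\partial\Omega$. The principal curvatures of $\Sigma$ are $1$, with multiplicity $n-2$, and a function $\kappa$ with minimum $-1/(R-1)$. The latter belongs to the unit vector $e$ in the direction of rotation. If $R$ is slightly larger than $1+\frac1{n-2}$, then $H>0$ everywhere and $\kappa+2KH<0$ near the points where $\kappa$ is minimal. Let $\eta\geq0$ be a nonzero smooth function on $\Sigma$ supported in that region. Choose a smooth symmetric tensor $h$ on $\overline\Omega$ with $h|_{T\Sigma}=\eta\,e\otimes e$.

Put $g_\epsilon=\delta+\epsilon h$ on $\Omega$ and $g_\epsilon=\delta$ outside. Let $H_\epsilon$ be the mean curvature of $\Sigma$ in $(\Omega,g_\epsilon)$, and let $c_n=\frac{4(n-1)}{n-2}$. We seek a continuous function $\zeta$, tending to $1$ at infinity, which solves $c_n\Delta_{g_\epsilon}\zeta=R_{g_\epsilon}\zeta$ on each side and
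\begin{equation}\label{eq:robin}
H_\epsilon\zeta+\tfrac12c_n\partial_{\nu_-}\zeta=(1+K\epsilon\eta)\left(H\zeta+\tfrac12c_n\partial_{\nu_+}\zeta\right)\quad\text{on }\Sigma .
\end{equation}
At $\epsilon=0$ the solution is $\zeta=1$, and the operator is the Laplacian of $\R^n$ with a prescribed jump of the normal derivative. This operator is an isomorphism of piecewise weighted H\"older spaces. So for small $\epsilon$ there is a positive solution, depending smoothly on $\epsilon$ and smooth up to $\Sigma$ from each side.

For small $\epsilon>0$, the metric $\zeta^{4/(n-2)}g_\epsilon$ is scalar-flat on both sides. It satisfies $\gamma_-\geq\gamma_+$, $|\gamma_--\gamma_+|_{\gamma_+}=\epsilon\eta$ and $H_+>0$, and \eqref{eq:robin} says that $H_-=(1+K\epsilon\eta)H_+$. Its energy is
\[
E=-\frac2{(n-2)\omega_{n-1}}\int_\Sigma\partial_{\nu_+}\zeta .
\]
Let a dot denote $d/d\epsilon$ at $\epsilon=0$. The first variation formula for the Einstein-Hilbert action with boundary term gives
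\[
\int_\Omega\dot R+2\int_\Sigma\dot H=-\int_\Sigma\langle A,h\rangle=-\int_\Sigma\eta\kappa.
\]
Differentiating the equations for $\zeta$ and using this identity, we find
\[
c_n\int_\Sigma\partial_{\nu_+}\dot\zeta=\int_\Omega\dot R+2\int_\Sigma\dot H-2K\int_\Sigma\eta H=-\int_\Sigma\eta(\kappa+2KH)>0 .
\]
Hence $E<0$ for all small $\epsilon>0$.
\end{proof}

\end{document}
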